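\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ot}{\otimes}
\newcommand{\btr}{\blacktriangleright}
\newcommand{\btl}{\blacktriangleleft}
\newcommand{\od}{\overline{\Delta}}
\newcommand{\td}{\widetilde{\Delta}}
\newcommand{\sw}{{\textstyle\sum}\,}
\newcommand{\head}[1]{\par\medskip{\bf #1}\hspace{0.5cm}}
\newcommand{\topic}[1]{\par\bigskip{\it #1}\par\nopagebreak}
\newcommand{\pf}{\par{\bf Proof.}\hspace{0.3cm}}
\newcommand{\eop}{\hfill$\blacksquare$\par}

\begin{document}

\begin{center}
{\Large\bf A short construction of the Drinfel'd double\\[4pt]
of a group-cograded multiplier Hopf algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\langle A,B\rangle$ be a pairing of regular multiplier Hopf algebras, where $B$ is cograded by a group $G$ and carries an admissible action $\pi$ of $G$. Delvaux and Van Daele proved that these data give a regular multiplier Hopf algebra $D^\pi$. We give a short proof of their theorem in full generality, the $^*$-algebra case included.

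\noindent
Each automorphism $\gamma$ of $(B,\Delta)$ determines an algebra of operators $D_\gamma$, defined without any grading. We show that $D^\pi$ is obtained by taking one central summand of $D_\gamma$ for every $\gamma\in\pi(G)$. The coproduct is multiplicative by two applications of one commutation rule, and the canonical maps are bijective because each is a composite of two elementary bijections. No earlier result on doubles or twisted tensor products is used in the proof.
\end{abstract}

{\it Mathematics Subject Classification}: 16T05, 17B37.

\section*{Introduction}

Let $G$ be a group. A multiplier Hopf algebra $B$ is {\it $G$-cograded} if it is a direct sum of ideals $B_p$, indexed by $G$, and its coproduct follows the group law [A-D-VD]. Turaev's Hopf group-coalgebras [T] are examples, and Zunino [Z] constructed a double for the crossed ones of finite type. Delvaux and Van Daele extended this construction to every pairing $\langle A,B\rangle$ and every {\it admissible} action $\pi$ of $G$ on $B$. Their main result [De-VD2, Theorem 3.8] says that the commutation rule
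$$ba=\sw\bigl(\pi_{p^{-1}}(b_{(1)})\btr a\btl S^{-1}(b_{(3)})\bigr)\,b_{(2)}\qquad(a\in A,\ b\in B_p),$$
together with a deformed coproduct on $B$, makes $A\ot B$ into a regular multiplier Hopf ($^*$-)algebra $D^\pi$. The purpose of this note is to simplify the proof.

The automorphism in this rule depends on the degree of $b$, and the legs of $\Delta(b)$ have other degrees than $b$. For this reason, the degrees of the legs have to be computed in [De-VD2] at each step: for the inverse of the twist map, for both associativity conditions, for the coproduct and for the involution. The multiplier Hopf algebra structure is then taken from the general theory of twisted tensor products in [D].

We keep the automorphism {\it fixed}. With a single $\gamma$ in the place of $\pi_p$, for all $b\in B$, the rule defines an algebra $D_\gamma$, and none of these steps involves a degree. The grading is brought in afterwards by one observation: the idempotent $e_\gamma$ that projects $B$ onto the sum of the $B_p$ with $\pi_p=\gamma$ is central in $M(D_\gamma)$, and
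$$D^\pi=\bigoplus_{\gamma\in\pi(G)}e_\gamma D_\gamma .$$
Associativity is automatic, as $D_\gamma$ consists of operators. The counit and antipode axioms need no verification either, because we invert the canonical maps directly.

The {\it content} of the note is as follows. In {\it Section 1} we list the standard facts that we use, and we treat algebras that factorize over two multiplier Hopf algebras. In {\it Section 2} we regrade $B$ by $\pi(G)$. This turns every admissible action into a crossing and quickly yields the deformation $\widetilde B$. In {\it Section 3} we construct the algebras $D_\gamma$ and prove the main result, Theorem 3.6. We end with a complement on integrals.

We close the introduction with the {\it earlier work} on which we draw. The theorem, the deformation $\widetilde B$ and the splitting of the twist map into two bijections are from [De-VD2]; the splitting goes back to [Dr-VD]. For the ordinary double, a realization by operators and an antipode-free commutation rule are found in [De-VD1]. The algebras $D_\gamma$ are diagonal crossed products in the sense of [H-N]. Doubles twisted by automorphisms were studied by Virelizier [V] and by Panaite and Staic [P-S] for Hopf algebras, and by Yang, Zhou and Zhu [Y-Z-Z] for multiplier Hopf algebras. The last paper is the closest later work. It treats the direct sum of the full twisted algebras rather than $D^\pi$, and it contains the statements of our Propositions 3.2 and 3.3. There, multiplicativity and the properties of the antipode are checked by expanding the twisted products. Our proof of Proposition 3.3 follows instead the familiar argument for the tensor product of two Yetter--Drinfel'd modules. Proposition 1.4 is a version of Delvaux's theorem in [D], which extends Majid's double cross products [M]; we prove it in full. What this note contributes is the reduction of $D^\pi$ to the algebras $D_\gamma$ (Lemmas 2.2 and 3.5) and the short self-contained proof that results.

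\section{Preliminaries on multiplier Hopf ($^*$-)algebras}

{\it Canonical maps and unital modules}

We work over $\mathbb C$, and write $\iota$ for identity maps and $m$ for multiplication maps. For an algebra $D$ with non-degenerate product, $M(D)$ is the multiplier algebra. A homomorphism $f:H\to M(D)$ is {\it non-degenerate} if $f(H)D=Df(H)=D$. It then extends uniquely to $M(H)$, and we use such extensions without comment.

A {\it regular multiplier Hopf algebra} [VD1] is an algebra $H$ with non-degenerate product, together with a non-degenerate coassociative homomorphism $\Delta:H\to M(H\ot H)$, such that the four {\it canonical maps}
\begin{align*}
T_1(x\ot y)&=\Delta(x)(1\ot y), & T_2(x\ot y)&=(x\ot1)\Delta(y),\\
T_3(x\ot y)&=(1\ot y)\Delta(x), & T_4(x\ot y)&=\Delta(y)(x\ot1)
\end{align*}
are bijections of $H\ot H$. There are then a counit and a bijective antipode with the usual properties, determined by
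\begin{equation}\label{eS}
\varepsilon(x)y=m\,T_1^{-1}(x\ot y),\qquad S(x)y=(\varepsilon\ot\iota)\,T_1^{-1}(x\ot y).
\end{equation}
In particular, automorphisms of $(H,\Delta)$ preserve $\varepsilon$ and commute with $S$. The flipped coproduct gives a regular multiplier Hopf algebra $H^{cop}$ with antipode $S^{-1}$. In a {\it multiplier Hopf $^*$-algebra}, $\Delta$ is a $^*$-homomorphism, and then $S(x)^*=S^{-1}(x^*)$.

A left $H$-module $V$ is {\it unital} if $HV=V$. As $H$ has local units, each $v\in V$ then satisfies $v=uv$ for some $u\in H$, and the action extends to $M(H)$ [D-VD-Z]. So $v$ covers a leg in the Sweedler notation: $\sum h_{(1)}\ot h_{(2)}v$ is a well-defined element of $H\ot V$. The same holds for right modules. See [VD3] for this calculus.

\head{1.1 Lemma} For a unital left $H$-module $V$, the maps sending $h\ot v$ to $\sum h_{(1)}\ot h_{(2)}v$ and to $\sum h_{(2)}\ot h_{(1)}v$ are bijections of $H\ot V$. For a unital right module, so are the maps sending $h\ot v$ to $\sum h_{(1)}\ot vh_{(2)}$ and to $\sum h_{(2)}\ot vh_{(1)}$.

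\pf By the antipode identities, the inverses send $h\ot v$ respectively to
$$\sw h_{(1)}\ot S(h_{(2)})v,\quad \sw h_{(2)}\ot S^{-1}(h_{(1)})v,\quad
\sw h_{(1)}\ot vS^{-1}(h_{(2)}),\quad \sw h_{(2)}\ot vS(h_{(1)}).$$
\eop

\topic{Pairings}

A {\it pairing} $\langle A,B\rangle$ in the sense of [Dr-VD] is a non-degenerate bilinear form on two regular multiplier Hopf algebras, under which products are dual to coproducts and each algebra is a unital left and right module over the other. We only need the actions
$$b\btr a=\sw\langle a_{(2)},b\rangle\,a_{(1)},\qquad a\btl b=\sw\langle a_{(1)},b\rangle\,a_{(2)}$$
of $B$ on $A$. They commute, we have $\langle b\btr a\btl c,y\rangle=\langle a,cyb\rangle$ for $b,c,y\in B$, and
\begin{equation}\label{modalg}
b\btr(aa')=\sw(b_{(1)}\btr a)(b_{(2)}\btr a'),\qquad
(aa')\btl b=\sw(a\btl b_{(1)})(a'\btl b_{(2)}).
\end{equation}
For a {\it $^*$-pairing} one also asks that $\langle a^*,b\rangle=\overline{\langle a,S(b)^*\rangle}$, and then
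\begin{equation}\label{star}
(b\btr a\btl c)^*=S(b)^*\btr a^*\btl S(c)^*.
\end{equation}
These facts are in [Dr-VD] and [D-VD-Z].

\topic{Algebras that factorize}

\head{1.2 Definition} Let $H$ and $K$ be regular multiplier Hopf algebras, with homomorphisms into an associative algebra $U$ that we omit from the notation. Suppose that the multiplication maps $H\ot K\to U$ and $K\ot H\to U$ are injective and have the same range $D$. Then we say that the algebra $D=HK=KH$ {\it factorizes} over $H$ and $K$.

\head{1.3 Lemma} In this situation the product of $D$ is non-degenerate, and multiplication gives non-degenerate homomorphisms from $H$ and $K$ to $M(D)$.

\pf As a left $H$-module, $D\cong H\ot K$ is a direct sum of copies of $H$. So it is unital and no non-zero element is annihilated by $H$. The same argument applies to the right action of $H$ and to both actions of $K$. If $dD=0$, then $(dH)K=0$, so $dH=0$ and $d=0$. Likewise $Dd=0$ implies $d=0$. \eop

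For $h\in H$ and $k\in K$ we can therefore regard $\Delta(h)$ and $\Delta(k)$ as multipliers of $D\ot D$.

\head{1.4 Proposition} Let $D$ factorize over $H$ and $K$. Define a linear map $\od:D\to M(D\ot D)$ by $\od(hk)=\Delta(h)\Delta(k)$, and assume that
\begin{equation}\label{compat}
\od(kh)=\Delta(k)\Delta(h)\qquad(h\in H,\ k\in K).
\end{equation}
Then $(D,\od)$ is a regular multiplier Hopf algebra, with counit $hk\mapsto\varepsilon(h)\varepsilon(k)$ and antipode $hk\mapsto S(k)S(h)$. If $H$ and $K$ are multiplier Hopf $^*$-algebras, and $D$ has an involution for which the maps of Lemma 1.3 are $^*$-homomorphisms, then $D$ is a multiplier Hopf $^*$-algebra.

\pf Writing $d\in D$ as an element of $HK$ or of $KH$, we see that $\od(xd)=\Delta(x)\od(d)$ for $x$ in $H$ or in $K$. Hence $\od$ is a homomorphism. Up to flips, its canonical maps send $hk\ot d$ to
\begin{equation}\label{four}
\begin{aligned}
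&\sw h_{(1)}k_{(1)}\ot h_{(2)}k_{(2)}d, &\qquad&\sw dh_{(1)}k_{(1)}\ot h_{(2)}k_{(2)},\\
&\sw h_{(1)}k_{(1)}\ot dh_{(2)}k_{(2)}, &&\sw h_{(1)}k_{(1)}d\ot h_{(2)}k_{(2)}.
\end{aligned}
\end{equation}
On $D\ot D\cong H\ot K\ot D$, each of these is the composite of two maps from Lemma 1.1 with $V=D$, one for $H$ and one for $K$. So all four are bijective.

As $D^2=D$, it follows that $\od$ is non-degenerate. By the first sentence of the proof, its extension to $M(D)$ agrees with $\Delta$ on $H$ and on $K$. So the homomorphisms $(\od\ot\iota)\od$ and $(\iota\ot\od)\od$ agree on $H$ and on $K$, and hence on $D$.

The inverse of the first map in (\ref{four}) sends $hk\ot d$ to $\sum h_{(1)}k_{(1)}\ot S(k_{(2)})S(h_{(2)})d$, and (\ref{eS}) gives the counit and the antipode. In the $^*$-case, (\ref{compat}) gives $\od((hk)^*)=\Delta(k^*)\Delta(h^*)=\od(hk)^*$. \eop

\section{Admissible actions and the grading by $\pi(G)$}

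{\it Regrading}

\head{2.1 Definition [A-D-VD], [De-VD2]} A regular multiplier Hopf algebra $B$ is {\it $G$-cograded} if it is a direct sum of subalgebras $B_p$ ($p\in G$), with $B_pB_q=0$ for $p\ne q$, and
$$\Delta(B_{pq})(1\ot B_q)=B_p\ot B_q=(B_p\ot1)\Delta(B_{pq})\qquad(p,q\in G).$$
An {\it admissible action} is a homomorphism $\pi$ from $G$ to the automorphism group of $(B,\Delta)$ such that, for some action $\rho$ of $G$ on itself,
$$\pi_p(B_q)=B_{\rho_p(q)}\qquad\text{and}\qquad\pi_{\rho_p(q)}=\pi_{pqp^{-1}}\qquad(p,q\in G).$$
In the $^*$-case, the $B_p$ are $^*$-subalgebras and the $\pi_p$ are $^*$-automorphisms.

\medskip
Fix such $B$ and $\pi$, and let $\Gamma=\pi(G)$. For $\gamma\in\Gamma$ put
$$B^\gamma=\bigoplus_{\pi_p=\gamma}B_p ,$$
and let $e_\gamma\in M(B)$ be the central idempotent that projects $B$ onto $B^\gamma$. The next lemma says that $B$ is $\Gamma$-cograded and that the action of $\Gamma$ is a crossing. After its proof, $\rho$ is not needed again.

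\head{2.2 Lemma} Let $\alpha,\beta,\gamma\in\Gamma$.
\begin{itemize}
\item[(i)] $\beta(B^\alpha)=B^{\beta\alpha\beta^{-1}}$, and $\Delta(B^\gamma)(e_\alpha\ot e_\beta)=0$ unless $\gamma=\alpha\beta$.
\item[(ii)] $B^\alpha\ot B^\beta$ is the image of $B^{\alpha\beta}\ot B^\beta$ under $T_1$ and $T_3$, and of $B^\alpha\ot B^{\alpha\beta}$ under $T_2$ and $T_4$.
\item[(iii)] $S(B^\alpha)\subseteq B^{\alpha^{-1}}$.
\end{itemize}

\pf (i) If $\pi_p=\beta$ and $\pi_q=\alpha$, then $\beta(B_q)=B_{\rho_p(q)}\subseteq B^{\beta\alpha\beta^{-1}}$. Using $\beta^{-1}$ gives the opposite inclusion. The second claim holds because $\Delta(B_r)$ annihilates $B_p\ot B_q=\Delta(B_{pq})(1\ot B_q)$ for $r\neq pq$.

(ii) The images lie in $B^\alpha\ot B^\beta$ by (i). Equality follows because the $T_i$ are surjective.

(iii) Take $x\in B^\alpha$ and $y\in B^\beta$ in (\ref{eS}). By (ii), $\varepsilon(x)y=0$ unless $\alpha=1$, and hence $S(x)y=0$ unless $\alpha\beta=1$. \eop

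\topic{The deformed coproduct}

\head{2.3 Definition} Let $\Phi$ be the automorphism of the algebra $B\ot B$ that equals $\beta^{-1}\ot\iota$ on $B\ot B^\beta$. Put $\td=\Phi\circ\Delta$ and $\widetilde B=(B,\td)$.

\medskip
Thus $\td(b)(1\ot c)=(\pi_{q^{-1}}\ot\iota)(\Delta(b)(1\ot c))$ for $c\in B_q$, which is the definition in [De-VD2]. For any automorphism $\beta$ of $(B,\Delta)$, write $\Delta_\beta=(\beta^{-1}\ot\iota)\Delta$. For $\alpha,\beta,\gamma\in\Gamma$ and $b\in B^\gamma$, Lemma 2.2(i) gives
\begin{equation}\label{comp}
\td(b)(e_\alpha\ot e_\beta)=\Delta_\beta(b)(e_\alpha\ot e_\beta),\quad\text{and this is $0$ unless }\gamma=(\beta\alpha\beta^{-1})\beta=\beta\alpha .
\end{equation}

\head{2.4 Proposition} $\widetilde B$ is a regular multiplier Hopf ($^*$-)algebra. Its counit is $\varepsilon$, and its antipode is $\widetilde S(b)=\gamma^{-1}(S(b))$ for $b\in B^\gamma$.

\pf Being the composite of $\Delta$ and a ($^*$-)automorphism, $\td$ is a non-degenerate ($^*$-)homomorphism. By (\ref{comp}), the multipliers $(\td\ot\iota)\td(b)$ and $(\iota\ot\td)\td(b)$ act on $B^\alpha\ot B^\beta\ot B^\gamma$ as $(\Delta_\beta\ot\iota)\Delta_\gamma(b)$ and $(\iota\ot\Delta_\gamma)\Delta_{\gamma\beta}(b)$. Both of these equal $(\beta^{-1}\gamma^{-1}\ot\gamma^{-1}\ot\iota)(\Delta\ot\iota)\Delta(b)$, so $\td$ is coassociative.

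For $i=1,3$ the canonical maps of $\td$ are the bijections $\widetilde T_i=\Phi T_i$. For $i=2,4$, (\ref{comp}) shows that the restriction of $\widetilde T_i$ to $B^\alpha\ot B^{\beta\alpha}$ is the composite of bijections
$$B^\alpha\ot B^{\beta\alpha}\xrightarrow{\ \beta\ot\iota\ }B^{\beta\alpha\beta^{-1}}\ot B^{\beta\alpha}
\xrightarrow{\ T_i\ }B^{\beta\alpha\beta^{-1}}\ot B^\beta\xrightarrow{\ \beta^{-1}\ot\iota\ }B^\alpha\ot B^\beta .$$
Summing over $\alpha$ and $\beta$, we find that $\widetilde T_2$ and $\widetilde T_4$ are bijective as well.

For $b\in B^\gamma$ and $c\in B^\beta$ we have $\widetilde T_1^{-1}(b\ot c)=T_1^{-1}(\beta(b)\ot c)$. By (\ref{eS}), the counit is unchanged and $\widetilde S(b)c=\beta(S(b))c$. As $\beta(S(b))\in B^{\beta\gamma^{-1}\beta^{-1}}$, only $\beta=\gamma^{-1}$ contributes, and we get the stated formula. \eop

\section{Pairing and Drinfel'd double construction}

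{\it The double twisted by one automorphism}

Let $\langle A,B\rangle$ be a pairing and $\gamma$ an automorphism of $(B,\Delta)$. No grading is used before Lemma 3.5.

\head{3.1 Lemma} The formula
$$R_\gamma(b\ot a)=\sw\bigl(\gamma^{-1}(b_{(1)})\btr a\btl S^{-1}(b_{(3)})\bigr)\ot b_{(2)}$$
defines a bijection $B\ot A\to A\ot B$. For homomorphisms of $A$ and $B$ into any algebra, the following three rules, each required for all $a\in A$ and $b\in B$, are equivalent:
\begin{align}
ba&=\sw\bigl(\gamma^{-1}(b_{(1)})\btr a\btl S^{-1}(b_{(3)})\bigr)\,b_{(2)},\label{r1}\\
\sw b_{(1)}\,(a\btl b_{(2)})&=\sw\bigl(\gamma^{-1}(b_{(1)})\btr a\bigr)\,b_{(2)},\label{r2}\\
ab&=\sw b_{(2)}\,\bigl(\gamma^{-1}(S^{-1}(b_{(1)}))\btr a\btl b_{(3)}\bigr).\label{r3}
\end{align}
When they hold, we say that the two homomorphisms {\it $\gamma$-commute}.

\pf By Lemma 1.1, the maps
$$P(b\ot a)=\sw b_{(1)}\ot(a\btl b_{(2)}),\qquad Q(b\ot a)=\sw(\gamma^{-1}(b_{(1)})\btr a)\ot b_{(2)}$$
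are bijective, and $R_\gamma=QP^{-1}$. Let $m_{AB}$ and $m_{BA}$ be the multiplication maps on $A\ot B$ and $B\ot A$. The three rules read $m_{BA}=m_{AB}QP^{-1}$, $m_{BA}P=m_{AB}Q$ and $m_{AB}=m_{BA}PQ^{-1}$. \eop

Adjoin a unit to $A$ to get $A^+=A\oplus\mathbb C1$, and put $b\btr1=1\btl b=\varepsilon(b)1$. Then $A^+$ is a unital $B$-bimodule and (\ref{modalg}) still holds. For $a\in A$ and $b\in B$, define operators on $A^+\ot B$ by
$$a(x\ot y)=ax\ot y,\qquad b(x\ot y)=\sw\bigl(\gamma^{-1}(b_{(1)})\btr x\btl S^{-1}(b_{(3)})\bigr)\ot b_{(2)}y .$$
Both formulas define representations. Indeed, the second is a unital representation of $B\ot B\ot B$ composed with the homomorphism $(\Delta\ot\iota)\Delta$. Let $D_\gamma$ be the linear span of the operators $ab$.

\head{3.2 Proposition} These representations $\gamma$-commute, and $D_\gamma$ is an algebra that factorizes over $A$ and $B$.

\pf Since $\gamma$ preserves the coproduct and $S^{-1}$ flips it, (\ref{modalg}) gives
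$$b(ax\ot y)=\sw\bigl(\gamma^{-1}(b_{(1)})\btr a\btl S^{-1}(b_{(5)})\bigr)\bigl(\gamma^{-1}(b_{(2)})\btr x\btl S^{-1}(b_{(4)})\bigr)\ot b_{(3)}y ,$$
where the legs are covered by $a$, $x$ and $y$. This is (\ref{r1}) applied to $x\ot y$. Next, $ab(1\ot y)=a\ot by$ for all $y\in B$, so $m_{AB}$ is injective. Then $m_{BA}=m_{AB}R_\gamma$ is injective too, with the same range. \eop

By Lemma 1.3, $A\ot A$ and $B\ot B$ map non-degenerately to $M(D_\alpha\ot D_\beta)$ for any two automorphisms $\alpha$ and $\beta$ of $(B,\Delta)$.

\head{3.3 Proposition} The homomorphisms $\Delta^{cop}:A\to M(D_\alpha\ot D_\beta)$ and $\Delta_\beta:B\to M(D_\alpha\ot D_\beta)$ $\beta\alpha$-commute.

\pf In terms of the pairing, rule (\ref{r2}) is
$$\sw\langle a_{(1)},b_{(2)}\rangle\,b_{(1)}a_{(2)}=\sw\langle a_{(2)},\gamma^{-1}(b_{(1)})\rangle\,a_{(1)}b_{(2)} .$$
We use it once in $D_\beta$ and then once in $D_\alpha$:
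\begin{align*}
\sw\Delta_\beta(b_{(1)})\,\Delta^{cop}(a\btl b_{(2)})
&=\sw\langle a_{(1)},b_{(3)}\rangle\ \beta^{-1}(b_{(1)})a_{(3)}\ot b_{(2)}a_{(2)}\\
&=\sw\langle a_{(2)},\beta^{-1}(b_{(2)})\rangle\ \beta^{-1}(b_{(1)})a_{(3)}\ot a_{(1)}b_{(3)}\\
&=\sw\langle a_{(3)},\alpha^{-1}\beta^{-1}(b_{(1)})\rangle\ a_{(2)}\beta^{-1}(b_{(2)})\ot a_{(1)}b_{(3)}\\
&=\sw\Delta^{cop}\bigl((\beta\alpha)^{-1}(b_{(1)})\btr a\bigr)\,\Delta_\beta(b_{(2)}).
\end{align*}
To cover the legs, multiply every line by $y\ot x$ on the left and by $x'\ot y'$ on the right, with $x,x'\in A$ and $y,y'\in B$. The legs $b_{(1)}$ and $a_{(3)}$, which take no part in the first use of the rule, are covered by $y$ and $x'$. The legs $a_{(1)}$ and $b_{(3)}$, which take no part in the second, are covered by $x$ and $y'$. So each of the two steps is a finite sum of instances of (\ref{r2}). The extra factors can be cancelled by Lemma 1.3. \eop

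\head{3.4 Proposition} For a $^*$-pairing and a $^*$-automorphism $\gamma$, the formula $(ab)^*=b^*a^*$ makes $D_\gamma$ a $^*$-algebra. The maps from $A$ and $B$ to $M(D_\gamma)$ are $^*$-homomorphisms.

\pf The formula defines an antilinear map on $D_\gamma\cong A\ot B$. By (\ref{r1}), (\ref{star}) and (\ref{r3}),
$$(ba)^*=\sw b_{(2)}^*\,\bigl(\gamma^{-1}(S^{-1}(b_{(1)}^*))\btr a^*\btl b_{(3)}^*\bigr)=a^*b^* .$$
So its square is the identity. Writing $d\in D_\gamma$ as an element of $AB$ or of $BA$, we get $(ad)^*=d^*a^*$ and $(bd)^*=d^*b^*$. This proves the last claim, and also $(abd)^*=d^*(ab)^*$. \eop

\topic{The double of an admissible action}

From now on $B$ is $G$-cograded, $\pi$ is admissible and $\Gamma=\pi(G)$. For $\gamma\in\Gamma$ we view $e_\gamma$ as a multiplier of $D_\gamma$. The following lemma is the only place where the grading meets the pairing.

\head{3.5 Lemma} The idempotent $e_\gamma$ is central in $M(D_\gamma)$. Hence $e_\gamma D_\gamma=B^\gamma A=AB^\gamma$.

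\pf For $\mu\in\Gamma$ we have $e_\mu\btr a=a\btl e_\mu$, because $\langle a,ye_\mu\rangle=\langle a,e_\mu y\rangle$ for all $y\in B$. As the actions are unital, $A$ is spanned by elements $a$ with $a=e_\mu\btr a=a\btl e_\mu$ for some $\mu$. Take such an $a$, take $b\in B^\lambda$, and consider
$$d=\sw b_{(1)}\,(a\btl b_{(2)})=\sw\bigl(\gamma^{-1}(b_{(1)})\btr a\bigr)\,b_{(2)} .$$
These elements span $D_\gamma$, since $P$ is surjective. In the first sum, $a$ projects $b_{(2)}$ onto $B^\mu$. In the second, it projects $b_{(1)}$ onto $\gamma(B^\mu)=B^{\gamma\mu\gamma^{-1}}$. So Lemma 2.2(i) gives
$$d\in B^{\lambda\mu^{-1}}A\qquad\text{and}\qquad d\in AB^{\gamma\mu^{-1}\gamma^{-1}\lambda}.$$
Each of these two degrees equals $\gamma$ exactly when $\lambda=\gamma\mu$. In that case $e_\gamma d=d=de_\gamma$, and otherwise $e_\gamma d=0=de_\gamma$. \eop

We come to the theorem of Delvaux and Van Daele. We write $a\bowtie b$ for $a\ot b$.

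\head{3.6 Theorem} Let $\langle A,B\rangle$ be a pairing of regular multiplier Hopf algebras, with $B$ cograded by a group $G$, and let $\pi$ be an admissible action of $G$ on $B$. Define $R:B\ot A\to A\ot B$ by
$$R(b\ot a)=\sw\bigl(\pi_{p^{-1}}(b_{(1)})\btr a\btl S^{-1}(b_{(3)})\bigr)\ot b_{(2)}\qquad(a\in A,\ b\in B_p).$$
\begin{itemize}
\item[(1)] The space $A\ot B$ is a regular multiplier Hopf algebra $D^\pi=A^{cop}\bowtie\widetilde B$, with
\begin{align*}
(a\bowtie b)(a'\bowtie b')&=(m_A\ot m_B)(\iota\ot R\ot\iota)(a\ot b\ot a'\ot b'),\\
\od(a\bowtie b)&=\Delta^{cop}(a)\,\td(b),\\
\overline\varepsilon(a\bowtie b)&=\varepsilon(a)\varepsilon(b),\\
\overline S(a\bowtie b)&=R\bigl(\pi_{p^{-1}}(S(b))\ot S^{-1}(a)\bigr)\qquad(b\in B_p).
\end{align*}
\item[(2)] If $\langle A,B\rangle$ is a $^*$-pairing of multiplier Hopf $^*$-algebras, with $B$ and $\pi$ as in the $^*$-case of Definition 2.1, then $D^\pi$ is a multiplier Hopf $^*$-algebra for $(a\bowtie b)^*=R(b^*\ot a^*)$.
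\end{itemize}

\pf (1) Consider the direct sum of non-degenerate algebras
$$D=\bigoplus_{\gamma\in\Gamma}e_\gamma D_\gamma .$$
The algebras $A$ and $B$ map to the multiplier algebra of each summand, and so to $M(D)$. By Proposition 3.2 and Lemma 3.5, multiplication maps both $A\ot B^\gamma$ and $B^\gamma\ot A$ bijectively onto $e_\gamma D_\gamma$. Hence $D$ factorizes over $A$ and $B$. Identify $ab$ with $a\bowtie b$. Since $R=R_\gamma$ on $B^\gamma\ot A$, we have $ba=R(b\ot a)$, so the product of $D$ is the one in the statement.

We apply Proposition 1.4 with $H=A^{cop}$ and $K=\widetilde B$. Its hypothesis is $\od(ba)=\td(b)\Delta^{cop}(a)$, and it suffices to check this for $b\in B^\gamma$ on each summand $e_\alpha D_\alpha\ot e_\beta D_\beta$. If $\gamma\neq\beta\alpha$, both sides vanish there by (\ref{comp}), because $ba\in AB^\gamma$. If $\gamma=\beta\alpha$, then (\ref{comp}) lets us replace $\td$ by $\Delta_\beta$, and the equality is Proposition 3.3 in the form (\ref{r1}). So $D$ is a regular multiplier Hopf algebra. By Propositions 1.4 and 2.4, its counit is as stated and $\overline S(ab)=\widetilde S(b)S^{-1}(a)$, which is the stated antipode.

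(2) The involution of Proposition 3.4 preserves $e_\gamma D_\gamma=AB^\gamma=B^\gamma A$. So $D$ is a $^*$-algebra with $(ab)^*=b^*a^*=R(b^*\ot a^*)$, and $A$ and $B$ map to $M(D)$ by $^*$-homomorphisms. The last part of Proposition 1.4 completes the proof. \eop

For the trivial action, $\Gamma=\{\iota\}$ and $D^\pi=D_\iota$. So the argument includes a construction of the ordinary double of [Dr-VD].

\topic{Integrals}

The results on integrals that accompany the theorem in [De-VD2] can be added in a few lines. Here, unlike above, we quote a result on the ordinary double.

\head{3.7 Remarks} Let $\varphi$ be a left integral on $A$ and $\psi$ a right integral on $B$. Define $\widetilde\psi=\psi\circ\gamma^{-1}$ on $B^\gamma$, and $\omega=\varphi\ot\widetilde\psi$ on $D^\pi$.

(i) For $b\in B^{\beta\alpha}$ and $c\in B^\beta$, the element $\td(b)(1\ot c)$ lies in $B^\alpha\ot B^\beta$. As $\psi\circ(\beta\alpha)^{-1}$ is right invariant on $B$,
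$$(\widetilde\psi\ot\iota)\bigl(\td(b)(1\ot c)\bigr)=\sw\psi\bigl((\beta\alpha)^{-1}(b_{(1)})\bigr)\,b_{(2)}c=\widetilde\psi(b)\,c .$$
So $\widetilde\psi$ is a right integral on $\widetilde B$. Since $\varphi$ is a right integral on $A^{cop}$, the first formula in (\ref{four}) shows that $\omega$ is a right integral on $D^\pi$.

(ii) In the $^*$-case, suppose that $\varphi$ and $\psi$ are positive. Let $\delta_A$ and $\delta_B$ be the modular multipliers, so that $(\iota\ot\psi)\Delta(b)=\psi(b)\delta_B^{-1}$ [VD2]. This identity and right invariance give $(\iota\ot\psi\gamma^{-1})R_\gamma(b\ot a)=\psi(\gamma^{-1}(b))\,\delta_B^{-1}\btr a$. With Lemma 3.5 we obtain
$$\omega\bigl(ab\,(a'b')^*\bigr)=\varphi\bigl(a\,(\delta_B^{-1}\btr a'^*)\bigr)\ \widetilde\psi(bb'^*).$$
This is a tensor product of two sesquilinear forms. The first does not involve $\pi$, and the second is positive and non-zero for every $\pi$. So the set of scalars $z$ for which $z\omega$ is positive does not depend on $\pi$. For the ordinary double, [De-VD1, Theorem 3.4] says that $z(\varphi\ot\psi)$ is positive for the number $z=\langle\delta_A,\delta_B\rangle^{1/2}$ defined there. The same $z$ therefore works for $D^\pi$, which is [De-VD2, Proposition 3.9].

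\begin{thebibliography}{D-VD-Z}

\bibitem[A-D-VD]{ADVD} A.T.\ Abd El-Hafez, L.\ Delvaux and A.\ Van Daele, {\it Group-cograded multiplier Hopf ($^*$-)algebras}, arXiv:math/0404026.

\bibitem[D]{D} L.\ Delvaux, {\it Twisted tensor product of multiplier Hopf ($^*$-)algebras}, J.\ Algebra {\bf 269} (2003), 285--316.

\bibitem[De-VD1]{DeVD1} L.\ Delvaux and A.\ Van Daele, {\it The Drinfel'd double of multiplier Hopf algebras}, J.\ Algebra {\bf 272} (2004), 273--291.

\bibitem[De-VD2]{DeVD2} L.\ Delvaux and A.\ Van Daele, {\it The Drinfel'd double for group-cograded multiplier Hopf algebras}, arXiv:math/0404029. Numbers refer to the version of April 2004.

\bibitem[Dr-VD]{DrVD} B.\ Drabant and A.\ Van Daele, {\it Pairing and quantum double of multiplier Hopf algebras}, Algebr.\ Represent.\ Theory {\bf 4} (2001), 109--132.

\bibitem[D-VD-Z]{DVDZ} B.\ Drabant, A.\ Van Daele and Y.\ Zhang, {\it Actions of multiplier Hopf algebras}, Comm.\ Algebra {\bf 27} (1999); arXiv:math/9803005.

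\bibitem[H-N]{HN} F.\ Hausser and F.\ Nill, {\it Diagonal crossed products by duals of quasi-quantum groups}, arXiv:q-alg/9708004.

\bibitem[M]{M} S.\ Majid, {\it Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem[P-S]{PS} F.\ Panaite and M.D.\ Staic, {\it Generalized (anti) Yetter--Drinfeld modules as components of a braided T-category}, arXiv:math/0503413.

\bibitem[T]{T} V.G.\ Turaev, {\it Homotopy field theory in dimension 3 and crossed group-categories}, arXiv:math/0005291.

\bibitem[VD1]{VD1} A.\ Van Daele, {\it Multiplier Hopf algebras}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 342} (1994), 917--932.

\bibitem[VD2]{VD2} A.\ Van Daele, {\it An algebraic framework for group duality}, Adv.\ Math.\ {\bf 140} (1998), 323--366.

\bibitem[VD3]{VD3} A.\ Van Daele, {\it Tools for working with multiplier Hopf algebras}, Arab.\ J.\ Sci.\ Eng.\ {\bf 33} (2008), 505--528.

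\bibitem[V]{V} A.\ Virelizier, {\it Graded quantum groups}, arXiv:math/0312330.

\bibitem[Y-Z-Z]{YZZ} T.\ Yang, X.\ Zhou and H.\ Zhu, {\it A class of quasitriangular group-cograded multiplier Hopf algebras}, arXiv:1803.07239.

\bibitem[Z]{Z} M.\ Zunino, {\it Double construction for crossed Hopf coalgebras}, arXiv:math/0212192.

\end{thebibliography}
\end{document}
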